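\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\BUC}{\mathrm{BUC}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Classical solutions for degenerate Bellman semigroups]{Classical solutions and invariant domains for degenerate Hamilton-Jacobi-Bellman semigroups}
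\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study convex monotone semigroups given by value functions of controlled diffusions. Every single diffusion matrix may be singular; we only ask that their ranges together span the state space. It is classical that orbits starting in $W^{2,\infty}$ stay there and solve the Hamilton-Jacobi-Bellman equation almost everywhere. We prove that these orbits are continuously differentiable in the supremum norm, so that the natural domain of the Bellman operator is invariant. Moreover, the equation holds classically at every point: some control attains the maximum, and the solution has a second-order Taylor expansion in all directions in which this control diffuses. The results cover the $G$-heat equation in any dimension with an arbitrary compact set of covariances. They are sharp in the sense that the time derivative need not be H\"older continuous, even for smooth data.
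\end{abstract}

\maketitle

\section{Introduction}

Stochastic control problems and models with uncertain drift or volatility lead to Hamilton-Jacobi-Bellman (HJB) equations
\begin{equation}\label{eq:HJB}
 \partial_t u=\max_{\la\in\La}A_\la u,\qquad A_\la u:=\tfrac12\tr\big(\si_\la\si_\la^TD^2u\big)+b_\la\cdot Du+\ell_\la .
\end{equation}
A basic instance is Peng's $G$-heat equation $\partial_tu=\frac12\max_{a\in\Gamma}\tr(aD^2u)$, where $\Gamma$ is a compact set of covariance matrices, cf.\ \cite{Peng}. By dynamic programming, the value functions form a convex monotone semigroup $S$ on the space $\BUC$ of bounded uniformly continuous functions, cf.\ Nisio \cite{Nisio}.

A linear $C_0$-semigroup maps the domain $D(A)$ of its generator into itself, and orbits starting in $D(A)$ are continuously differentiable. Nonlinear semigroups lack this property in general, see Crandall and Liggett \cite{CL}. Denk, Kupper and Nendel showed that convex semigroups retain it on Banach lattices with order continuous norm \cite{DKNLp}, and that it fails on $\BUC$ for the first-order equation $\partial_tu=|\partial_xu|$ \cite[Section 5.1]{DKN}. This led them to weaker generators and to invariant Lipschitz sets, which were developed further by Blessing and Kupper \cite{BK} and Blessing et al.\ \cite{BDKN}. For the possibly degenerate $G$-heat equation on the line, it is proved in \cite[Section 5.2]{DKN} that $W^{2,\infty}$ is invariant and that the formula for the generator holds there almost everywhere. These works do not decide whether the classical generator is sufficient for degenerate second-order equations.

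The regularity theory of \eqref{eq:HJB} has a corresponding gap. If the equation is uniformly parabolic, its solutions are classical by the theorem of Evans \cite{Evans} and Krylov \cite{Krylov82}. In the degenerate case, assume that the ranges of the matrices $\si_\la(x)$, $\la\in\La$, span $\R^d$, uniformly in $x$. Then $\partial_tu$ and $D^2u$ are bounded and \eqref{eq:HJB} holds almost everywhere, see Krylov \cite[Chapter 4]{Krylov} and Lions \cite{Lions}. The exceptional null set matters, since a degenerate diffusion can spend all its time in a null set. Continuity of $\partial_tu$ is known for obstacle-type equations, where the choice is between stopping and running a given diffusion. We mention the theorem of Caffarelli and Friedman \cite{CF} on the temperature in the Stefan problem, and the results of Blanchet et al.\ \cite{BDM} and De Angelis and Peskir \cite{DP}. We are not aware of such a result for general degenerate control problems.

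In this paper, we close the gap under the spanning condition alone, for coefficients and initial values $f$ in $W^{2,\infty}$. Let $u(t):=S(t)f$. Theorem \ref{thm:point} states that, at \emph{every} point $(t,x)$ with $t>0$, the derivative $\partial_tu$ exists and there is some $\la\in\La$ such that $u(t)$ is twice differentiable at $x$ along the range of $\si_\la(x)$ and
\[
 \partial_tu(t,x)=A_\la u(t,x).
\]
Theorem \ref{thm:domain} states that $u\in C^1\big((0,\infty);\BUC\big)$. In particular, $S(t)$ maps $W^{2,\infty}$ into the set
\[
 D(A)\cap W^{2,\infty}=\Big\{g\in W^{2,\infty}\colon \max_{\la\in\La}A_\la g\in\BUC\Big\}
\]
for all $t>0$. This set is therefore a dense invariant domain, on which the abstract Cauchy problem has unique classical solutions. For the $G$-heat equation, no condition on $\Gamma$ is needed. An everywhere differentiability theorem in a similar spirit was proved by Colding and Minicozzi \cite{CM} for the arrival time of mean curvature flow, by different methods.

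The proof uses no Harnack inequality. It starts from the fact, also underlying \cite{Evans,Krylov82}, that second differences of $u$ are supersolutions of the linearized equation. Along an optimal trajectory, they are thus supermartingales up to a small error, and by Fatou's lemma so are the lower second derivatives of $u$. At almost every time, $u$ is twice differentiable in the directions in which the trajectory is currently diffusing. The backward martingale convergence theorem carries this information to the starting point, however wildly the control oscillates there. This produces one \emph{constant} control which is optimal to first order. A Gaussian distribution has full support in its range, and this excludes a kink in time.

In Section \ref{sec:examples}, we show that $\partial_tu$ need not be H\"older continuous, that the spanning condition cannot be dropped, and that $W^{2,\infty}$ cannot be replaced by the Lipschitz set of \cite{DKN}. Our modulus of continuity for $\partial_tu$ comes from compactness and is not explicit. We also do not decide whether all of $D(A)$ is invariant.

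\section{Setup and notation}\label{sec:setup}

We write $\BUC=\BUC(\R^d)$, $W^{2,\infty}=W^{2,\infty}(\R^d)$ and $\|g\|_{2,\infty}:=\|g\|_\infty+\|Dg\|_\infty+\|D^2g\|_\infty$. Throughout, $\La$ is a nonempty compact metric space, and $\si$, $b$, $\ell$ are continuous maps on $\La\times\R^d$ with values in $\R^{d\times m}$, $\R^d$, $\R$, respectively, such that
\begin{equation}\label{eq:A}
 \|\si_\la\|_{2,\infty}+\|b_\la\|_{2,\infty}+\|\ell_\la\|_{2,\infty}\le K\quad\text{for all }\la\in\La.
\end{equation}
We set $a_\la:=\si_\la\si_\la^T$ and denote by $\cC(x)$ the convex hull of $\{(a_\la,b_\la,\ell_\la)(x)\colon\la\in\La\}$. This set is compact and depends continuously on $x$. Where stated explicitly, we also assume the \emph{spanning condition}: there is some $\kappa>0$ with
\begin{equation}\label{eq:N}
 \max_{\la\in\La}|\si_\la(x)^T\xi|\ge\kappa|\xi|\quad\text{for all }x,\xi\in\R^d.
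\end{equation}

A \emph{control} is a progressively measurable $\La$-valued process $\alpha$ on a filtered probability space carrying an $m$-dimensional Brownian motion $W$. Its trajectories are the solutions of
\begin{equation}\label{eq:SDE}
 dX_s=b_{\alpha_s}(X_s)\,ds+\si_{\alpha_s}(X_s)\,dW_s.
\end{equation}
We abbreviate $\E_s:=\E[\,\cdot\,|\F_s]$. For $f\in\BUC$, let
\[
 u(t,x):=\big(S(t)f\big)(x):=\sup_\alpha\E\Big[f(X_t)+\int_0^t\ell_{\alpha_s}(X_s)\,ds\Big],\quad\text{where }X_0=x,
\]
and let $S_\la$ be the affine semigroup obtained from the constant control $\la$. We use the following standard facts, see \cite[Chapter 3]{Krylov}, \cite[Chapters IV and V]{FS} and \cite[Chapter 4]{YZ}.
\begin{enumerate}
\item[(F1)] $S$ is a convex monotone $C_0$-semigroup of contractions on $\BUC$. It does not depend on the filtered probability space.
\item[(F2)] If $X$ solves \eqref{eq:SDE} on $[s,t]$, then $u(t-\tau,X_\tau)+\int_s^\tau\ell_{\alpha_v}(X_v)\,dv$, $\tau\in[s,t]$, is a supermartingale.
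\item[(F3)] $u$ is a viscosity solution of \eqref{eq:HJB}, and the comparison principle holds for bounded uniformly continuous sub- and supersolutions on $[0,T]\times\R^d$.
\end{enumerate}
The generator of $S$ is $Af:=\lim_{h\downarrow0}(S(h)f-f)/h$. Its domain $D(A)$ consists of all $f\in\BUC$ for which this limit exists in the supremum norm. The letter $C$ denotes constants which may change from line to line.

The operator $A_\la$ only involves second derivatives along the range of $\si_\la$. This suggests the following notion.

\begin{definition}
Let $g\in W^{2,\infty}$ and $x\in\R^d$. We call $g$ \emph{twice differentiable at $x$ along} a subspace $E\subset\R^d$ if there is a symmetric matrix $H$ with
\[
 g(x+z)=g(x)+Dg(x)\cdot z+\tfrac12z\cdot Hz+o(|z|^2)\quad\text{as }z\to0,\ z\in E.
\]
Let $\La(g,x)$ be the set of all $\la\in\La$ for which this holds with $E=\ran\si_\la(x)$. For $\la\in\La(g,x)$, we define
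\[
 A_\la g(x):=\tfrac12\tr\big(a_\la(x)H\big)+b_\la(x)\cdot Dg(x)+\ell_\la(x),
\]
which does not depend on the choice of $H$.
\end{definition}

\begin{lemma}\label{lem:gen}
If $g\in W^{2,\infty}$ and $\la\in\La(g,x)$, then $(S_\la(h)g-g)(x)/h\to A_\la g(x)$ as $h\downarrow0$.
\end{lemma}

\begin{proof}
The function $G(y):=g(x+y)-g(x)-Dg(x)\cdot y$ satisfies
\begin{equation}\label{eq:G}
 |G(y)-G(y')|\le C(|y|+|y'|)\,|y-y'|.
\end{equation}
For the constant control $\la$, $X_0=x$ and $h\le1$, It\^o's isometry gives
\begin{equation}\label{eq:euler}
 \E\big[|X_h-x-\si_\la(x)W_h|^2\big]\le Ch^2.
\end{equation}
Hence, $\E[G(X_h-x)]=\E[G(\si_\la(x)W_h)]+o(h)=\frac h2\tr(a_\la(x)H)+o(h)$ by dominated convergence. It remains to note that $\E[X_h-x]=hb_\la(x)+o(h)$ and $\E[\int_0^h\ell_\la(X_s)\,ds]=h\ell_\la(x)+o(h)$.
\end{proof}

\section{Invariance of $W^{2,\infty}$}\label{sec:apriori}

The two results of this section are essentially known, cf.\ \cite[Chapter 4]{Krylov} and, for semiconvexity in time, Buckdahn et al.\ \cite{BCQ}. We include the short proofs, since the dependence of the constants is needed later.

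\begin{lemma}\label{lem:apriori}
Let $\|f\|_{2,\infty}\le K$ and $T>0$. There is a constant $C=C(d,m,K,T)$ such that, on $[0,T]\times\R^d$, the function $u$ is bounded by $C$ and $C$-Lipschitz, $u(t)+C|\cdot|^2$ is convex, and $\partial_{tt}u(\cdot,x)\ge-C/t$ in the sense of distributions for every $x$.
\end{lemma}

\begin{proof}
Boundedness is clear. By Lemma \ref{lem:flow}, the expected payoff of each control is Lipschitz and semiconvex in $x$, with constants independent of the control. Both properties pass to the supremum. It\^o's formula, applied to mollifications of $f$, gives $\|S(h)f-f\|_\infty\le Ch$. Thus, $u$ is Lipschitz in $t$ by (F1).

Let $\chi\in C_b^\infty(\R)$ with $\chi(\vartheta)=\vartheta$ on $[0,\sqrt T]$. Consider the control problem with state $(\vartheta,x)\in\R^{1+d}$, in which $\vartheta$ stays constant and the coefficients are $\chi(\vartheta)\si_\la(x)$, $\chi(\vartheta)^2b_\la(x)$ and $\chi(\vartheta)^2\ell_\la(x)$. By Brownian scaling, its value at time $1$ is $g(\vartheta):=u(\vartheta^2,x)$ for $\vartheta\in[0,\sqrt T]$. The first part of the proof gives $g''\ge-C$. Since $g''=2\partial_tu+4t\,\partial_{tt}u$ with $t=\vartheta^2$, the last claim follows.
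\end{proof}

In particular, the one-sided derivatives $\partial_t^-u\le\partial_t^+u$ exist at every point with $t>0$. Since $S_\la(h)u(t)\le u(t+h)$, Lemma \ref{lem:gen} shows that, whenever $u(t)\in W^{2,\infty}$,
\begin{equation}\label{eq:super}
 A_\la u(t,x)\le\partial_t^+u(t,x)\quad\text{for all }x\in\R^d\text{ and }\la\in\La(u(t),x).
\end{equation}

\begin{proposition}\label{prop:W2}
Assume \eqref{eq:N}, and let $\|f\|_{2,\infty}\le K$. Then, $\|S(t)f\|_{2,\infty}\le C(d,m,K,\kappa,T)$ for all $t\in[0,T]$.
\end{proposition}

\begin{proof}
Fix $t\le T$ and $x\in\R^d$, and let $g:=u(t)$. By Lemma \ref{lem:apriori}, there is some $p\in\R^d$ such that $\phi(y):=g(x+y)-g(x)-p\cdot y+C|y|^2$ is convex and nonnegative. By \eqref{eq:euler} and the Lipschitz continuity of $u$,
\[
 \E\big[g(x+\si_\la(x)W_h)\big]\le\big(S_\la(h)g\big)(x)+Ch\le u(t+h,x)+Ch\le g(x)+Ch
\]
for all $\la\in\La$ and $h\le1$. Hence, $\E[\phi(\si_\la(x)W_h)]\le Ch$.

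Let $|y|\le1$ with $\phi(y)>0$, and let $\xi$ be a subgradient of $\phi$ at $y$. Then, $\xi\ne0$ and $\phi\ge\phi(y)$ on the half-space $\{y'\colon\xi\cdot y'\ge|\xi||y|\}$. Choose $\la$ according to \eqref{eq:N} and $h:=|y|^2$. The probability that $\si_\la(x)W_h$ lies in this half-space is bounded below by a positive constant depending only on $\kappa$. Therefore, $\phi(y)\le C|y|^2$. Since $x$ was arbitrary, the claim follows.
\end{proof}

\section{Classical solutions}\label{sec:classical}

We now turn to the central result. It does not use \eqref{eq:N} directly, but only the bound that it provides. Enlarging $K$ if necessary, we assume in this section that, for some $T>0$,
\begin{equation}\label{eq:R}
 \|S(t)f\|_{2,\infty}\le K\quad\text{for all }t\in[0,T].
\end{equation}

\begin{theorem}\label{thm:point}
Assume \eqref{eq:R}. Then, for every $(t,x)\in(0,T)\times\R^d$, the derivative $\partial_tu(t,x)$ exists, the set $\La(u(t),x)$ is nonempty, and
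\[
 \partial_tu(t,x)=\max_{\la\in\La(u(t),x)}A_\la u(t,x).
\]
\end{theorem}

We prepare the proof with four lemmas. Interpolation between \eqref{eq:R} and the Lipschitz bound in time yields
\begin{equation}\label{eq:Du}
 |Du(t,x)-Du(t',x')|\le C\big(|x-x'|+|t-t'|^{1/2}\big)\quad\text{on }[0,T]\times\R^d.
\end{equation}
For $y\in\R^d$, we write
\[
 \delta_yu(t,x):=u(t,x+y)-u(t,x)\quad\text{and}\quad\Delta_yu:=\delta_yu+\delta_{-y}u.
\]

\begin{lemma}\label{lem:perturb}
Let $X$ be a trajectory of a control $\alpha$, $t\le T$ and $N_s:=u(t-s,X_s)+\int_0^s\ell_{\alpha_\tau}(X_\tau)\,d\tau$. Let $0\le s<s+h\le t$ and $L:=\E_s[N_s-N_{s+h}]\ge0$. Then, for all $y\in\R^d$,
\begin{align}
 \E_s\big[\delta_yu(t-s-h,X_{s+h})\big]&\le\delta_yu(t-s,X_s)+C\big(h|y|+\sqrt h|y|^2\big)+L,\label{eq:first}\\
 \E_s\big[\Delta_yu(t-s-h,X_{s+h})\big]&\le\Delta_yu(t-s,X_s)+C\sqrt h|y|^2+2L.\label{eq:second}
\end{align}
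\end{lemma}

\begin{proof}
Let $X^\pm$ solve \eqref{eq:SDE} with the same control and $X^\pm_s=X_s\pm y$. Set $g:=u(t-s-h)$, $\zeta^\pm:=X^\pm_{s+h}-X_{s+h}\mp y$ and
\[
 R^\pm:=\int_s^{s+h}\big(\ell_{\alpha_\tau}(X^\pm_\tau)-\ell_{\alpha_\tau}(X_\tau)\big)\,d\tau.
\]
By (F2) for $X^\pm$ and the definition of $L$,
\[
 \delta_{\pm y}u(t-s,X_s)\ge\E_s\big[g(X^\pm_{s+h})-g(X_{s+h})+R^\pm\big]-L.
\]
Moreover, by \eqref{eq:R},
\[
 g(X^\pm_{s+h})\ge g(X_{s+h}\pm y)+Dg(X_{s+h})\cdot\zeta^\pm-C(|y|+|\zeta^\pm|)|\zeta^\pm|.
\]
Together with Lemma \ref{lem:flow}, this gives
\[
 \delta_{\pm y}u(t-s,X_s)\ge\E_s\big[\delta_{\pm y}g(X_{s+h})+Dg(X_{s+h})\cdot\zeta^\pm+R^\pm\big]-C\sqrt h|y|^2-L.
\]
We add the two inequalities. Since $\E_s|\zeta^++\zeta^-|+\E_s|R^++R^-|\le C\sqrt h|y|^2$ by Lemma \ref{lem:flow}, we obtain \eqref{eq:second}. For \eqref{eq:first}, let $p:=Du(t-s,X_s)$. Then, $\E_s|R^+|\le Ch|y|$ and, by \eqref{eq:Du} and Lemma \ref{lem:flow},
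\[
 \big|\E_s[Dg(X_{s+h})\cdot\zeta^+]\big|\le|p|\,|\E_s\zeta^+|+\E_s\big[|Dg(X_{s+h})-p|\,|\zeta^+|\big]\le Ch|y|.\qedhere
\]
\end{proof}

For the rest of this section, we fix $(t_0,x_0)\in(0,T)\times\R^d$ and set
\[
 c_\pm:=\partial_t^\pm u(t_0,x_0),\qquad p_0:=Du(t_0,x_0),\qquad\bar s:=t_0/2.
\]
Constants may now depend on $t_0$. The next lemma constructs an optimal trajectory by the usual compactification, cf.\ El Karoui et al.\ \cite{EKNJ}. We approach the horizon $t_0$ from above, so that the trajectory detects the larger derivative $c_+$.

\begin{lemma}\label{lem:optimal}
There are a filtered probability space satisfying the usual conditions, a $2d$-dimensional Brownian motion $B$, a continuous adapted process $X$, and bounded progressively measurable processes $\Sigma,Z,\beta,\beta',\rho$ on $[0,\bar s]$ with the following properties.
\begin{enumerate}[\rm(i)]
\item $X_0=x_0$ and, with $p_s:=Du(t_0-s,X_s)$,
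\[
 dX_s=\beta_s\,ds+\Sigma_s\,dB_s,\qquad dp_s=\beta'_s\,ds+Z_s\,dB_s.
\]
Moreover, $(\Sigma_s\Sigma_s^T,\beta_s,\rho_s)\in\cC(X_s)$ for almost all $(s,\omega)$.
\item The process $u(t_0-s,X_s)+\int_0^s\rho_\tau\,d\tau$ is a martingale.
\item For all $0\le s<s'\le\bar s$ and $y\in\R^d$,
\[
 \E_s\big[\Delta_yu(t_0-s',X_{s'})\big]\le\Delta_yu(t_0-s,X_s)+C\sqrt{s'-s}\,|y|^2.
\]
\item For all $s\in[0,\bar s]$ and $\eta\in(0,T-t_0]$,
\[
 \E\big[u(t_0-s+\eta,X_s)-u(t_0-s,X_s)\big]\ge c_+\eta-C\eta^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta_n\downarrow0$ with $t_0+\eta_n\le T$. Choose controls $\alpha^n$ which are $\eta_n^2$-optimal for $u(t_0+\eta_n,x_0)$. Let $X^n$ be their trajectories, and define
\[
 V^n_s=(V^{n,a}_s,V^{n,b}_s,V^{n,\ell}_s):=\int_0^s(a_{\alpha^n_\tau},b_{\alpha^n_\tau},\ell_{\alpha^n_\tau})(X^n_\tau)\,d\tau.
\]
The supermartingale $N^n_s:=u(t_0+\eta_n-s,X^n_s)+V^{n,\ell}_s$ satisfies
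\begin{equation}\label{eq:loss}
 \E[N^n_s]\ge u(t_0+\eta_n,x_0)-\eta_n^2=N^n_0-\eta_n^2.
\end{equation}
Since the coefficients are bounded, a subsequence of $(X^n,V^n)$ converges in law, as continuous processes on $[0,\bar s]$, to a pair $(X,V)$. We equip the limit with its natural filtration.

The paths of $V$ are uniformly Lipschitz. Moreover, $M:=X-x_0-V^b$ is a martingale with $\langle M\rangle=V^a$, since the corresponding identities for $X^n$ pass to the limit by uniform integrability. For every linear functional $\varphi$, the inequality $\varphi(V_{s'}-V_s)\le\int_s^{s'}\max_{\cC(X_\tau)}\varphi\,d\tau$ is preserved as well. Thus, $\dot V_s\in\cC(X_s)$ almost everywhere. Let $\beta$ and $\rho$ be bounded progressively measurable versions of $\dot V^b$ and $\dot V^\ell$.

By \eqref{eq:loss}, the terms $L$ in Lemma \ref{lem:perturb}, taken for $X^n$ and $t=t_0+\eta_n$, have expectation at most $\eta_n^2$. We multiply by nonnegative bounded continuous functions of the path up to time $s$, take expectations and let $n\to\infty$. This yields (ii), (iii), and \eqref{eq:first} with $t=t_0$ and $L=0$. These statements concern continuous processes. They therefore persist when the filtration is enlarged by an independent Brownian motion, completed and made right-continuous.

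Taking $y=\pm re_i$ in \eqref{eq:first}, dividing by $r$ and letting $r\downarrow0$, we find $|\E_s[p_{s+h}-p_s]|\le Ch$. By \eqref{eq:Du}, also $\E_s[|p_{s+h}-p_s|^2]\le Ch$. By the Doob-Meyer decomposition, $p$ is the sum of a uniformly Lipschitz process and a continuous martingale with uniformly Lipschitz quadratic variation. Now, (i) follows by representing the $2d$-dimensional martingale part of $(X,p)$ as a stochastic integral, see \cite[Theorem 3.4.2]{KS}.

To prove (iv), note that $\E[u(t_0-s,X^n_s)+V^{n,\ell}_s]\le u(t_0,x_0)$ by (F2). Subtracting this from \eqref{eq:loss} gives
\[
 \E\bigg[\frac{u(t_0-s+\eta_n,X^n_s)-u(t_0-s,X^n_s)}{\eta_n}\bigg]\ge\frac{u(t_0+\eta_n,x_0)-u(t_0,x_0)}{\eta_n}-\eta_n.
\]
The right-hand side tends to $c_+$. By semiconvexity in time, we may replace $\eta_n$ on the left by a fixed $\eta\ge\eta_n$ at the cost of an error $C\eta$. Letting $n\to\infty$ proves (iv).
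\end{proof}

We call $s\in(0,\bar s)$ \emph{regular} if, almost surely, $(\Sigma_s\Sigma_s^T,\beta_s,\rho_s)\in\cC(X_s)$ and
\[
 e_s(h):=\frac1h\int_s^{s+h}\big(|\Sigma_\tau-\Sigma_s|^2+|Z_\tau-Z_s|^2+|\beta_\tau-\beta_s|+|\rho_\tau-\rho_s|\big)\,d\tau\to0
\]
as $h\downarrow0$. By the theorems of Lebesgue and Fubini, almost every $s$ is regular. We set
\[
 Q_s:=\tfrac12(\Sigma_s^TZ_s+Z_s^T\Sigma_s)\quad\text{and}\quad q_s:=\tfrac12\tr Q_s+\beta_s\cdot p_s+\rho_s.
\]
The following lemma is related to the links between adjoint processes and the value function in \cite[Chapter 5]{YZ}.

\begin{lemma}\label{lem:regular}
Let $s$ be regular. Then, $\E[q_s]\ge c_+$ and, almost surely, for all $w\in\R^{2d}$,
\begin{equation}\label{eq:taylor}
 \delta_{r\Sigma_sw}u(t_0-s,X_s)=r\,p_s\cdot\Sigma_sw+\tfrac{r^2}2\,w\cdot Q_sw+o(r^2)\quad\text{as }r\downarrow0.
\end{equation}
\end{lemma}

\begin{proof}
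Let $t:=t_0-s$ and $B^h:=B_{s+h}-B_s$, where $h>0$ is rational. By conditional dominated convergence, $\E_s[\sup_{h'\le h}e_s(h')]\to0$ almost surely. Hence, by It\^o's isometry,
\begin{equation}\label{eq:frozen}
 \frac1h\E_s\big[|X_{s+h}-X_s-\Sigma_sB^h|^2+|p_{s+h}-p_s-Z_sB^h|^2\big]\to0
\end{equation}
almost surely and boundedly. Define
\[
 \Phi_h(w):=h^{-1/2}\big(Du(t-h,X_s+\sqrt h\,\Sigma_sw)-p_s\big).
\]
Recall that $p_{s+h}=Du(t-h,X_{s+h})$ and that $B^h$ is independent of $\F_s$. By \eqref{eq:Du} and \eqref{eq:frozen}, almost surely, $\Phi_h$ tends to $w\mapsto Z_sw$ in $L^2$ of the standard Gaussian measure. By continuity in $h$, the restriction to rational $h$ can be dropped. Since the functions $\Phi_h$ are uniformly Lipschitz, the convergence holds for every $w$. For $\theta>0$, \eqref{eq:Du} gives
\[
 \Big|\frac{Du(t,X_s+r\Sigma_sw)-p_s}r-\sqrt\theta\,\Phi_{\theta r^2}\big(w/\sqrt\theta\big)\Big|\le C\sqrt\theta.
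\]
Letting $r\downarrow0$ and then $\theta\downarrow0$, we get $Du(t,X_s+r\Sigma_sw)=p_s+rZ_sw+o(r)$. Multiplying by $\Sigma_sw$ and integrating in $r$ yields \eqref{eq:taylor}.

Next, we apply Lemma \ref{lem:optimal}(iv) at time $s+h$ with $\eta=h$. Together with Lemma \ref{lem:optimal}(ii), it gives
\[
 c_+h-Ch^2\le\E\Big[u(t,X_{s+h})-u(t,X_s)+\int_s^{s+h}\rho_\tau\,d\tau\Big].
\]
With $G(y):=\delta_yu(t,X_s)-p_s\cdot y$, the right-hand side equals
\[
 \E\big[G(X_{s+h}-X_s)\big]+h\,\E[\beta_s\cdot p_s+\rho_s]+o(h).
\]
By \eqref{eq:G}, \eqref{eq:frozen}, \eqref{eq:taylor} and dominated convergence, the first term equals $\E[G(\Sigma_sB^h)]+o(h)=\frac h2\E[\tr Q_s]+o(h)$. Thus, $\E[q_s]\ge c_+$.
\end{proof}

The key step is to pass from almost every $s>0$ to $s=0$.

\begin{lemma}\label{lem:backward}
There are $\Sigma\in\R^{d\times2d}$, $\beta\in\R^d$, $\rho\in\R$ and a symmetric $Q\in\R^{2d\times2d}$ such that $(\Sigma\Sigma^T,\beta,\rho)\in\cC(x_0)$,
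\begin{gather}
 \tfrac12\tr Q+\beta\cdot p_0+\rho\ge c_+,\label{eq:trace}\\
 \liminf_{r\downarrow0}r^{-2}\Delta_{r\Sigma w}u(t_0,x_0)\ge w\cdot Qw\quad\text{for all }w\in\R^{2d}.\label{eq:lower}
\end{gather}
\end{lemma}

\begin{proof}
For $s\in[0,\bar s]$ and $z\in\R^d$, let
\[
 J_s(z):=\liminf_{r\downarrow0}r^{-2}\Delta_{rz}u(t_0-s,X_s).
\]
By continuity, it suffices to consider rational $r$. By \eqref{eq:R}, we have $J_s(0)=0$ and
\begin{equation}\label{eq:equi}
 |J_s(z)-J_s(z')|\le C(|z|+|z'|)\,|z-z'|.
\end{equation}
Lemma \ref{lem:optimal}(iii) and the conditional Fatou lemma imply
\begin{equation}\label{eq:Jsuper}
 \E_s[J_{s'}(z)]\le J_s(z)+C\sqrt{s'-s}\,|z|^2\quad\text{for }0\le s<s'\le\bar s.
\end{equation}
Choose regular times $s_k\in(2^{-k-1}\bar s,2^{-k}\bar s)$. With the constant from \eqref{eq:Jsuper}, the bounded random variables
\[
 Y_k:=J_{s_k}(z)-C|z|^2\sum_{i\ge k}\sqrt{s_i}
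\]
satisfy $\E_{s_{k+1}}[Y_k]\le Y_{k+1}$. By the convergence theorem for backward supermartingales, $J_{s_k}(z)$ converges almost surely to a limit $J_{0+}(z)$. The limit is $\F_0$-measurable, as the filtration is right-continuous. Taking $s=0$ and $s'=s_k$ in \eqref{eq:Jsuper} therefore gives $J_{0+}(z)\le J_0(z)$ almost surely. By \eqref{eq:equi}, outside a single null set, $J_{s_k}\to J_{0+}$ locally uniformly and $J_{0+}\le J_0$ on $\R^d$.

By Lemma \ref{lem:regular}, almost surely, $J_{s_k}(\Sigma_{s_k}w)=w\cdot Q_{s_k}w$ for all $k$ and $w$. Moreover, $\E[\limsup_kq_{s_k}]\ge c_+$ by the reverse Fatou lemma, so that $\limsup_kq_{s_k}\ge c_+$ with positive probability. Fix one $\omega$ with all these properties and with $(\Sigma_{s_k}\Sigma_{s_k}^T,\beta_{s_k},\rho_{s_k})\in\cC(X_{s_k})$ for all $k$. Pass to a subsequence along which $q_{s_k}$ tends to its limit superior and $(\Sigma_{s_k},\beta_{s_k},\rho_{s_k},Q_{s_k})$ tends to some $(\Sigma,\beta,\rho,Q)$. Since $X_{s_k}\to x_0$ and $p_{s_k}\to p_0$, we obtain $(\Sigma\Sigma^T,\beta,\rho)\in\cC(x_0)$ and \eqref{eq:trace}. Finally, $w\cdot Qw=J_{0+}(\Sigma w)\le J_0(\Sigma w)$, which is \eqref{eq:lower}.
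\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:point}]
Let $\Sigma,\beta,\rho,Q$ be as in Lemma \ref{lem:backward}, and set $\gamma:=\beta\cdot p_0+\rho$. The functions
\[
 u_r(\theta,z):=r^{-2}\big(u(t_0+r^2\theta,x_0+rz)-u(t_0,x_0)-r\,p_0\cdot z\big)
\]
are $C$-Lipschitz in $\theta$, vanish at the origin and satisfy $|Du_r(\theta,z)|\le C(|z|+|\theta|^{1/2})$ by \eqref{eq:Du}. Every sequence $r\downarrow0$ thus has a subsequence along which $u_r$ converges locally uniformly on $\R\times\R^d$. Let $U$ be any such limit.

We first collect two properties of $U$. By Lemma \ref{lem:apriori}, $U$ is convex in $\theta$. Moreover, $U(\theta,0)=c_\pm\theta$ for $\pm\theta\ge0$, and $|U(\theta,z)-U(\theta,0)|\le C|z|(|z|+|\theta|^{1/2})$. Hence, $U(\cdot,z)$ has asymptotic slopes $c_\pm$ at $\pm\infty$, and
\begin{equation}\label{eq:slope}
 c_-\le\partial_\theta U\le c_+\quad\text{on }\R\times\R^d.
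\end{equation}
Since $u(t)$ is twice differentiable almost everywhere, \eqref{eq:super} gives $\partial_tu\ge A_\la u$ almost everywhere for every $\la\in\La$. The Hessians $D^2u_r$ are bounded, so we may freeze the coefficients and pass to the limit:
\[
 \partial_\theta U\ge\tfrac12\tr\big(a_\la(x_0)D^2U\big)+b_\la(x_0)\cdot p_0+\ell_\la(x_0)
\]
in the sense of distributions. This inequality is linear in the coefficients, so it also holds for $(\Sigma\Sigma^T,\beta,\rho)\in\cC(x_0)$. It\^o's formula for mollifications of $U$ then yields
\begin{equation}\label{eq:caloric}
 U(\theta+h,z)\ge\E\big[U(\theta,z+\Sigma B_h)\big]+\gamma h\quad\text{for all }\theta\in\R,\ z\in\R^d,\ h>0.
\end{equation}

By \eqref{eq:lower}, $U(0,\Sigma w)+U(0,-\Sigma w)\ge w\cdot Qw$. Using, in this order, \eqref{eq:caloric}, \eqref{eq:slope}, the symmetry of $B_1$ and \eqref{eq:trace}, we obtain
\begin{align*}
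 0=U(0,0)&\ge\E\big[U(-1,\Sigma B_1)\big]+\gamma\ge\E\big[U(0,\Sigma B_1)\big]-c_++\gamma\\
 &\ge\tfrac12\tr Q-c_++\gamma\ge0.
\end{align*}
Thus, equality holds throughout. Since $U$ is continuous and $B_1$ has full support, it follows that, for all $w\in\R^{2d}$,
\[
 U(-1,\Sigma w)=U(0,\Sigma w)-c_+,\qquad U(0,\Sigma w)+U(0,-\Sigma w)=w\cdot Qw,
\]
and that $c_+=\frac12\tr Q+\gamma$. For $w=0$, the first identity reads $c_-=c_+$. Hence, $\partial_tu(t_0,x_0)$ exists.

Now, \eqref{eq:slope} gives $U(\theta,z)=c_+\theta+U(0,z)$. The function $\psi(w):=U(0,\Sigma w)-\frac12w\cdot Qw$ is odd, and $\psi(w)\ge\E[\psi(w+B_h)]$ by \eqref{eq:caloric}. An odd superharmonic function is harmonic. Since $|\psi(w)|\le C|w|^2$, Liouville's theorem shows that $\psi$ is a homogeneous quadratic polynomial, and being odd it vanishes. Thus, $U(0,\Sigma w)=\frac12w\cdot Qw$ for every limit $U$, where $\Sigma$ and $Q$ do not depend on $U$. Consequently, $u(t_0)$ is twice differentiable at $x_0$ along $E:=\ran\Sigma$, with a matrix $H$ satisfying $\Sigma^TH\Sigma=Q$, and
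\begin{equation}\label{eq:relaxed}
 \partial_tu(t_0,x_0)=\tfrac12\tr(\Sigma\Sigma^TH)+\beta\cdot p_0+\rho.
\end{equation}

Finally, write $(\Sigma\Sigma^T,\beta,\rho)=\sum_i\pi_i(a_{\la_i},b_{\la_i},\ell_{\la_i})(x_0)$ as a finite convex combination with all $\pi_i>0$. Then, $\ran\si_{\la_i}(x_0)\subset E$, so that $\la_i\in\La(u(t_0),x_0)$. By \eqref{eq:relaxed}, $\partial_tu=\sum_i\pi_iA_{\la_i}u$ at $(t_0,x_0)$. Together with \eqref{eq:super}, this shows that the maximum in the theorem equals $\partial_tu(t_0,x_0)$ and is attained at each $\la_i$.
\end{proof}

\section{Invariant domains}\label{sec:domains}

Theorem \ref{thm:point} applies to a class of control problems that is closed under translations and limits. Its conclusion therefore holds uniformly.

\begin{proposition}\label{prop:uniform}
Let $0<\tau<T/2$. There is a function $\omega$ with $\omega(h)\to0$ as $h\downarrow0$, depending only on $d,m,K,T,\tau$, such that \eqref{eq:A} and \eqref{eq:R} imply
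\[
 \Big\|\frac{u(t+h)-u(t)}h-\partial_tu(t)\Big\|_\infty\le\omega(|h|)\quad\text{for all }t\in[\tau,T-\tau]\text{ and }0<|h|\le\tau/2.
\]
\end{proposition}

\begin{proof}
Let $k_u(t,x,h):=\big(u(t+h,x)+u(t-h,x)-2u(t,x)\big)/h$ for $h\in(0,\tau/2]$. By Lemma \ref{lem:apriori}, the map $h\mapsto k_u(t,x,h)+Ch$ is nondecreasing, and
\[
 \frac{u(t)-u(t-h)}h-Ch\le\partial_tu(t)\le\frac{u(t+h)-u(t)}h+Ch.
\]
It thus suffices to rule out the existence of $\ep>0$, control problems with value functions $u_n$ satisfying \eqref{eq:A} and \eqref{eq:R}, and $t_n\in[\tau,T-\tau]$, $x_n\in\R^d$, $h_n\downarrow0$ with $k_{u_n}(t_n,x_n,h_n)\ge\ep$. After a translation, we may assume that $x_n=0$.

The set $\mathcal B$ of all triples of functions obeying the bound in \eqref{eq:A} is compact and metrizable under locally uniform convergence. We identify the $n$-th control set with a compact subset $\La_n$ of $\mathcal B$. Along a subsequence, $\La_n$ converges in the Hausdorff metric to a compact set $\La_\infty\subset\mathcal B$, $t_n\to t_\infty$, and $u_n\to u_\infty$ locally uniformly by Lemma \ref{lem:apriori}. The Hamiltonians in \eqref{eq:HJB} converge locally uniformly to that of $\La_\infty$. By the stability of viscosity solutions \cite[Section 6]{CIL} and (F3), $u_\infty$ is the value function for $\La_\infty$ with initial value $u_\infty(0)$. It inherits \eqref{eq:R}.

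For fixed $h$ and large $n$, monotonicity gives $k_{u_n}(t_n,0,h)\ge\ep-Ch$. Hence, $k_{u_\infty}(t_\infty,0,h)\ge\ep-Ch$ for all small $h$. This contradicts the existence of $\partial_tu_\infty(t_\infty,0)$.
\end{proof}

For $f\in W^{2,\infty}$, the function $\cH f:=\max_{\la\in\La}A_\la f$ is defined almost everywhere. Let
\[
 D:=\big\{f\in W^{2,\infty}\colon\cH f\text{ agrees almost everywhere with a function in }\BUC\big\}.
\]

\begin{lemma}\label{lem:D}
It holds $D=D(A)\cap W^{2,\infty}$, and $Af=\cH f$ for all $f\in D$.
\end{lemma}

\begin{proof}
Let $f\in D$ with $\cH f=g\in\BUC$. Since $f$ and $-f$ are semiconvex, Jensen's lemma \cite[Lemma A.3]{CIL} shows that $\cH f=g$ in the viscosity sense. Given $\ep>0$, choose $g_\ep\in C_b^\infty$ with $\|g-g_\ep\|_\infty\le\ep$. For a large constant $C_\ep$, the functions $f+tg_\ep\pm(\ep t+C_\ep t^2)$ are a viscosity supersolution and subsolution of \eqref{eq:HJB}, respectively. By (F3), $\|(S(h)f-f)/h-g\|_\infty\le2\ep+C_\ep h$. Thus, $f\in D(A)$ and $Af=g$. In particular, this applies to all $f\in C_b^\infty$.

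Conversely, let $f\in D(A)\cap W^{2,\infty}$ be twice differentiable at $x$. For $\ep>0$, there are $\varphi^\pm\in C_b^\infty$ with $\varphi^-\le f\le\varphi^+$, equality at $x$, and $D^2\varphi^\pm(x)=D^2f(x)\pm\ep I$. By monotonicity of $S$, we have $\cH\varphi^-(x)\le Af(x)\le\cH\varphi^+(x)$. Letting $\ep\downarrow0$ gives $Af=\cH f$ almost everywhere.
\end{proof}

\begin{theorem}\label{thm:domain}
Assume the spanning condition \eqref{eq:N}.
\begin{enumerate}[\rm(i)]
\item For every $f\in W^{2,\infty}$, the orbit $u(t)=S(t)f$ belongs to $C^1\big((0,\infty);\BUC\big)$. For all $t>0$ and $x\in\R^d$, it holds $u(t)\in D$ and
\[
 \partial_tu(t,x)=\big(Au(t)\big)(x)=\max_{\la\in\La(u(t),x)}A_\la u(t,x).
\]
\item The set $D$ is dense in $\BUC$ and invariant under $S$. For $f\in D$, the orbit is the unique function $v\in C^1\big([0,\infty);\BUC\big)$ with $v(0)=f$, $v(t)\in D(A)$ and $v'(t)=Av(t)$ for all $t\ge0$.
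\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Proposition \ref{prop:W2}, condition \eqref{eq:R} holds for every $T$, with a constant depending on $T$. By Proposition \ref{prop:uniform}, the difference quotients of $u$ converge in $\BUC$, locally uniformly in $t>0$. Hence, $u$ is continuously differentiable on $(0,\infty)$, and $u(t)\in D(A)$ with $Au(t)=u'(t)$. The remaining claims follow from Lemma \ref{lem:D} and Theorem \ref{thm:point}.

(ii) The set $D$ contains $C_b^\infty$, and it is invariant by (i). Let $f\in D$ and $g:=Af$. Since $S(t)$ is a contraction, $u'(t)=\lim_{h\downarrow0}\big(S(t)(f+hg)-S(t)f\big)/h$ for $t>0$. The definition of $S$ therefore gives
\[
 \|u'(t)-g\|_\infty\le\sup_{x,\alpha}\E\big[|g(X_t)-g(x)|\big]\to0\quad\text{as }t\downarrow0,
\]
where $X_0=x$. Thus, $u\in C^1([0,\infty);\BUC)$. If $v$ is another solution, then $\|v(s+h)-S(h)v(s)\|_\infty=o(h)$ for every $s\ge0$. The continuous map $s\mapsto S(t-s)v(s)$ then has vanishing right derivative on $[0,t)$, so that $v(t)=S(t)f$.
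\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The $G$-expectation in $\R^d$}
Let $\Gamma$ be a nonempty compact set of positive semidefinite $d\times d$ matrices. Take $\La:=\Gamma$, $\si_a:=a^{1/2}$, $b:=0$ and $\ell:=0$. Let $E$ be the linear span of the ranges of all $a\in\Gamma$. We denote by $W^{2,\infty}_E$ the space of all $f\in\BUC$ whose restrictions to the affine spaces $x+E$ are bounded in $W^{2,\infty}$, uniformly in $x$.

\begin{corollary}\label{cor:G}
For every $\Gamma$ and $t>0$, the operator $S(t)$ maps $W^{2,\infty}_E$ into $D(A)\cap W^{2,\infty}_E$. For $f\in W^{2,\infty}_E$, the orbit $u$ belongs to $C^1\big((0,\infty);\BUC\big)$. At every point $(t,x)$ with $t>0$, there is some $a\in\Gamma$ such that $u(t)$ is twice differentiable along $\ran a$ and $\partial_tu=\frac12\tr(aD^2u)$.
\end{corollary}

\begin{proof}
The case $E=\{0\}$ is trivial. Otherwise, the trajectories stay in $x+E$, and the control problem on $x+E$ satisfies \eqref{eq:N} by compactness of the unit sphere of $E$. We apply Proposition \ref{prop:W2}, Theorem \ref{thm:point} and Proposition \ref{prop:uniform} on each of these spaces. The constants and the modulus $\omega$ do not depend on $x$, so the difference quotients converge uniformly on $\R^d$.
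\end{proof}

For $d=1$ and $\Gamma=[\underline\si^2,\overline\si^2]$ with $\overline\si>0$, the space $W^{2,\infty}$ is the symmetric Lipschitz set, see \cite[Section 5.2]{DKN}. This set is thus mapped into the classical domain, also if $\underline\si=0$. In higher dimensions, the corollary covers equations in which every control is degenerate, such as
\[
 \partial_tu=\max_{1\le i\le d}\partial_{x_ix_i}u\qquad\text{and}\qquad\partial_tu=\mu_1(D^2u)+\dots+\mu_k(D^2u),
\]
where $k<d$ and $\mu_1\ge\dots\ge\mu_d$ denote the eigenvalues.

\subsection{The Stefan problem}
Let $\Gamma=\{0,I\}$. By a time change, $u(t,x)=\sup_{\tau\le t}\E[f(x+W_\tau)]$ is the value of an optimal stopping problem. The function $e:=\frac12\Delta u$ solves $\partial_te=\frac12\Delta(e^+)$ in the sense of distributions. This is the one-phase Stefan problem with temperature $e^+=\partial_tu$. For these initial values, Corollary \ref{cor:G} thus recovers the continuity of the temperature \cite{CF}. The logarithmic behavior of melting balls is known, cf.\ Herrero and Vel\'azquez \cite{HV}. We give a short direct argument that our conclusion cannot be improved in the H\"older scale.

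\begin{example}
Let $d=3$, and let $f\in C_b^\infty$ be radial with $f(x)=-|x|^2/3$ for $|x|\le1$ and $f(x)=1$ for $|x|\ge2$. We claim that $\partial_tu$ is not locally H\"older continuous on $(0,\infty)\times\R^3$.

The function $v:=u-f$ is nonnegative, radial and nondecreasing in $t$. On the open set $O:=\{v>0\}$, the functions $u$ and $\partial_tu$ solve the heat equation. For $(t,x)\in O$, there is some $t'<t$ with $[t',t]\times\{x\}\subset O$ and $\partial_tu(t',x)>0$. By the strong maximum principle, $\partial_tu>0$ on $O$. Moreover, $\Delta v=2\partial_tu+2\ge2$ on $O\cap\{|x|<1\}$. By radial symmetry, $v(t,0)>0$ therefore implies $v(t,x)\ge|x|^2/3$ for $|x|\le1$.

Since $v\le Ct$ and $u(t,0)\ge\E[f(W_t)]\to1$, the time $t^*:=\sup\{t\colon v(t,0)=0\}$ lies in $(0,\infty)$. It holds $\partial_tu(t^*,0)=0$ and $v(t^*,x)\ge|x|^2/3$ for $|x|\le1$. Suppose that $\partial_tu(t^*-s,x)\le C(\sqrt s+|x|)^\nu$ for some $\nu\in(0,1)$ and all small $s\ge0$ and $|x|$. Then,
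\[
 v(t^*-s,x)\ge|x|^2/3-Cs(\sqrt s+|x|)^\nu>0
\]
whenever $|x|$ is small and $|x|\ge s^{1/2+\nu/8}>0$. By the Dvoretzky-Erd\H{o}s test \cite{DE}, almost surely, $|W_s|\ge s^{1/2+\nu/8}$ for all small $s$. Hence, $\tau:=\inf\{s>0\colon(t^*-s,W_s)\notin O\}$ is almost surely positive. Choose $s\in(0,t^*)$ with $\mathbb P(\tau>s)>0$. For $\ep\in(0,s)$, It\^o's formula gives
\[
 \E\big[\partial_tu(t^*-\ep,W_\ep)\big]\ge\E\big[\partial_tu(t^*-s,W_s)\,\mathbf 1_{\{\tau>s\}}\big]>0.
\]
The left-hand side tends to $\partial_tu(t^*,0)=0$ as $\ep\downarrow0$, a contradiction.
\end{example}

\subsection{The role of the assumptions}

\begin{example}
The spanning condition cannot be dropped from Theorem \ref{thm:domain}. As in \cite[Section 5.1]{DKN}, we use an uncertain shift. Let $d=1$, $\La=[0,1]$, $\si=0$, $b_\la=\la$, $\ell=0$ and $f=\cos$. Then, $u(t,\pi/2)=\max\{0,-\sin t\}$ for $t\le3\pi/2$, which is not differentiable at $t=\pi$.
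\end{example}

\begin{example}
The space $W^{2,\infty}$ cannot be replaced by the Lipschitz set, i.e., the set of all $f$ with $\|S(h)f-f\|_\infty=O(h)$. Let $d=2$, $\Gamma=\{ee^T\colon|e|=1\}$ and $f(x)=\min\{|x|^2,1\}$. For every control, $|X_s|^2-s$ is a martingale, and it is constant if $e$ is always chosen orthogonal to $X_s$. By Jensen's inequality, $u(t,x)=\min\{|x|^2+t,1\}$. Thus, $f$ belongs to the Lipschitz set, but $u(t)\notin D(A)$ for $t<1$.
\end{example}

\begin{example}
Second derivatives need not exist in the directions of controls that are not optimal. Let $d=1$, $\La=\{0,1\}$, $\si_\la=\la$, $b=0$ and $\ell_\la=-\la$. Then, \eqref{eq:N} holds, and every $f\in W^{2,\infty}$ with $f''\le2$ is a fixed point of $S$.
\end{example}

\appendix
\section{An auxiliary estimate}

The following bounds are standard, cf.\ \cite[Chapter 2]{Krylov}.

\begin{lemma}\label{lem:flow}
Let $X$ and $X^\pm$ solve \eqref{eq:SDE} on $[s,s+T]$ with the same control and $X_s^\pm=X_s\pm y$, where $y\in\R^d$. For $h\in[0,T]$, set $\zeta_h^\pm:=X^\pm_{s+h}-X_{s+h}\mp y$. Then, with $C=C(d,m,K,T)$,
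\[
 \E_s\big[|\zeta_h^\pm|^4\big]\le Ch^2|y|^4,\qquad|\E_s\zeta_h^\pm|\le Ch|y|,\qquad\E_s\big[|\zeta_h^++\zeta_h^-|^2\big]\le Ch|y|^4.
\]
Moreover, taking suprema over all $g$ with $\|g\|_{2,\infty}\le K$,
\begin{align*}
 \E_s\Big[\sup_g\big|g(X^\pm_{s+h})-g(X_{s+h})\big|\Big]&\le C|y|,\\
 \E_s\Big[\sup_g\big|g(X^+_{s+h})+g(X^-_{s+h})-2g(X_{s+h})\big|\Big]&\le C|y|^2.
\end{align*}
\end{lemma}

\begin{proof}
Subtracting the equations, and using the Burkholder-Davis-Gundy inequality and Gronwall's lemma, we get $\E_s[|X^\pm_{s+h}-X_{s+h}|^4]\le C|y|^4$. Inserting this into the equation for $\zeta^\pm$ gives the first, second and fourth bounds. For $\|g\|_{2,\infty}\le K$, Taylor's formula yields
\[
 |g(x^+)+g(x^-)-2g(x)|\le C\big(|x^++x^--2x|+|x^+-x|^2+|x^--x|^2\big).
\]
Applied to the coefficients, it shows that $\phi(h):=\E_s[|\zeta_h^++\zeta_h^-|^2]$ satisfies $\phi(h)\le C\int_0^h(\phi(\tau)+|y|^4)\,d\tau$. Gronwall's lemma gives the third bound, and the last one then follows from the same inequality for $g$.
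\end{proof}

\end{document}
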